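\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\title{Hodge Numbers of Calabi-Yau $\mathbb{P}_{\mathbf w}$ Hypersurfaces:\\ Closed Formulas, Exact Algorithms, and Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hodge numbers of a transverse Calabi-Yau hypersurface of degree $w$ in weighted projective space are given by a Landau-Ginzburg sum over $w$ sectors, which Hirst and Schettini Gherardini truncated to obtain a faster lower bound. In this work the truncation is replaced by exact methods with no sum over sectors. For all four-folds and five-folds, the whole Hodge diamond is written in closed form in terms of greatest common divisors and at most 240, respectively 672, classical Dedekind sums, each evaluated in $O(\log w)$ steps. For six-folds, closed formulas give the four Hodge numbers which the truncation sets to zero, and reduce the others to two unknowns. In any dimension $n$, the diamond is computed exactly in time $(n\log w)^{O(n\log n)}$. Conversely, computing $h^{1,n-2}$ is shown to be \#P-hard, and under the exponential time hypothesis it cannot be approximated within any factor in time $2^{o(n)}(\log w)^{O(1)}$.
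\end{abstract}

\section{Introduction}

The Hodge numbers of a Calabi-Yau manifold count massless fields in the associated string compactification, and are usually the first data by which candidate geometries are selected. Hypersurfaces in weighted projective spaces are one of the oldest sources of such geometries. There are 7555 transverse weight systems for three-folds \cite{KS,KlS} and 1100055 for four-folds \cite{LSW}, and their Hodge numbers follow from the weights through Vafa's Landau-Ginzburg formula \cite{Vafa,KSS,Bat}. That formula has one term for each residue modulo the degree $w$. The degree is in the millions for some four-folds, and can be doubly exponential in the dimension.

Machine learning has suggested that simpler expressions exist \cite{BHH}. Following this suggestion, Hirst and Schettini Gherardini \cite{HS} kept only the untwisted sector and the sectors which fix no coordinate. They found the result to be a lower bound, accurate on average for large weights and much quicker to evaluate than their implementation of the full formula. It still requires a pass through all $w$ sectors. More recently, Hirst, S\'a Earp and Silva \cite{HSS} wrote the untwisted contribution as an alternating sum of denumerants (numbers of monomials of given degree), and found the exact error of the truncation for $h^{n-1,1}$, again in denumerants. Their formulas concern the middle row of the diamond.

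This work improves on the truncation in three ways.
\begin{itemize}
\item For four-folds and five-folds, \emph{every} Hodge number is given exactly by a closed formula. A fixed number of runs of Euclid's algorithm replaces the $w$ sectors, and no denumerants or polynomial divisions remain.
\item In every dimension, the exact diamond can be computed in time $2^{O(n^2\log n)}$, whereas the truncated sum can have doubly exponentially many terms.
\item Under the exponential time hypothesis, exponential dependence on $n$ is unavoidable, even for approximations.
\end{itemize}

The closed formulas come from second moments of the Hodge diamond. The zeroth moments are classical gcd expressions \cite{MO,Vafa}, and suffice for three-folds. For second moments the closest earlier work is by Ebeling and Takahashi \cite{ET}. They expand the same generating function to second order, meet Dedekind sums, and show that these cancel in one signed combination. This gives one linear relation among the Hodge numbers. Here the Dedekind sums are kept and evaluated for each fixed locus separately, which determines the individual Hodge numbers. The appearance of such sums in lattice point counts goes back to Mordell and Pommersheim \cite{Mor,Pom}. The algorithm in general dimension is an application of Barvinok's theorem \cite{Bar,BP}. The hardness proof combines reductions in the style of Karp \cite{Karp} with an idea of Vose on Egyptian fractions \cite{Vose}.

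The construction and notation are set out in \S\ref{sec:bg}. The closed formulas are derived and applied to four-folds in \S\ref{sec:closed}, and higher dimensions are treated in \S\ref{sec:higher}. The limits of approximation are established in \S\ref{sec:limits}, before a summary in \S\ref{sec:sum}. All examples are worked by hand, and no computer experiments are reported.

\section{Background}\label{sec:bg}

\paragraph{The Construction}\mbox{}\\
Fix $n\ge3$, and put $N=n+2$ and $I=\{1,\dots,N\}$. A weight system is a list of positive integers $w_1,\dots,w_N$ with no common factor. We write $w=\sum_iw_i$ and $q_i=w_i/w$. The system is \emph{transverse} if some weighted homogeneous polynomial of degree $w$ has an isolated critical point at the origin. Its zero set is then a Calabi-Yau $n$-fold $X\subset\mathbb{P}^{n+1}_{\mathbf w}$ with quotient singularities. All weight systems below are transverse.

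Throughout, $h^{p,q}$ denotes the orbifold Hodge numbers of $X$. They equal its stringy Hodge numbers, and those of a crepant resolution when one exists \cite{Yas}. As usual,
\begin{equation}\label{eq:sym}
h^{p,q}=h^{q,p}=h^{n-p,n-q},\qquad h^{0,0}=h^{n,0}=1,\qquad h^{p,0}=0\quad(0<p<n).
\end{equation}

\paragraph{Topological Properties}\mbox{}\\
Each sector $l\in\Z/w$ has a \emph{fixed set} and an \emph{age},
\[
F(l)=\{i\in I: lq_i\in\Z\},\qquad \age(l)=\sum_i\{lq_i\}\in\Z,
\]
where $\{x\}$ is the fractional part. If $l$ has order $e$, then $F(l)=\{i:e\mid w_i\}$. For a fixed set $S$, define
\begin{equation}\label{eq:PS}
P_S(t)=\bigg[\prod_{i\in S}\frac{t^{q_i}-t}{1-t^{q_i}}\bigg]_{int}=\sum_{k=0}^{|S|}m_{S,k}\,t^k,
\end{equation}
where $[\,\cdot\,]_{int}$ keeps the integer powers of $t$. The product is a shifted Hilbert series of the Jacobian ring of the defining polynomial restricted to the coordinates in $S$. It is therefore a polynomial in $t^{1/w}$ with non-negative coefficients. Note that $P_\emptyset=1$, and that $m_{S,0}=0$ for $S\neq\emptyset$.

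Vafa's formula, in the form of \cite[Theorem 1.2]{Bat}, states that the diamond is obtained as follows. Each pair $(l,k)$, with $S=F(l)$, adds $m_{S,k}$ to $h^{p,q}$, where\footnote{The five-fold and six-fold tables of \cite{HS} use the mirror labelling $p\mapsto n-p$. We always use the labelling of $X$ itself.}
\begin{equation}\label{eq:vafa}
p=\age(l)+|S|-k-1,\qquad q=\age(l)+k-1.
\end{equation}
The truncated numbers $h_A^{p,q}$ of \cite{HS} keep only $S=I$ and $S=\emptyset$. Hence $h_A^{p,q}\le h^{p,q}$, and $h_A^{p,q}=0$ unless $p+q=n$ or $p=q$.

\paragraph{Dedekind Sums}\mbox{}\\
For $x\notin\Z$ let $\saw{x}=\{x\}-\frac12$ and $\ct(x)=\cot\pi x$, and let both functions vanish on $\Z$. For coprime $h$ and $k\ge1$, the classical Dedekind sum is \cite{RG}
\begin{equation}\label{eq:ded}
s(h,k)=\sum_{r\bmod k}\saw{r/k}\saw{hr/k}=\frac1{4k}\sum_{r\bmod k}\ct(r/k)\ct(hr/k).
\end{equation}
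It depends only on $h$ modulo $k$, is odd in $h$, and is unchanged when $h$ is inverted modulo $k$. For $h\geq1$ it satisfies
\begin{equation}\label{eq:rec}
s(1,k)=\frac{(k-1)(k-2)}{12k},\qquad s(h,k)+s(k,h)=\frac{h^2+k^2+1}{12hk}-\frac14 .
\end{equation}
Euclid's algorithm thus evaluates it in $O(\log k)$ arithmetic operations.

For fractions $x=a/e$ and $y=b/f$ in lowest terms, put
\[
\sigma(x,y)=s(ab^{-1}\bmod g,\ g),\qquad g=\gcd(e,f).
\]
This is symmetric in $x,y$, and vanishes if either is an integer. We need the following standard reduction.

\begin{lemma}\label{lem:ded}
If $c$ is a common multiple of $e$ and $f$, then
\[
\sum_{r\bmod c}\saw{rx}\saw{ry}=\frac{c}{\lcm(e,f)}\,\sigma(x,y),\qquad
\sum_{r\bmod c}\ct(rx)\ct(ry)=4c\,\sigma(x,y).
\]
\end{lemma}

\begin{proof}
By periodicity we may take $c=\lcm(e,f)=ef/g$. A residue modulo $c$ is then a pair of residues, $r_1$ modulo $e$ and $r_2$ modulo $f$, with a common reduction $r_0$ modulo $g$. Fix $r_0$, and use the distribution relations
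\[
\sum_{j\bmod m}\saw{z+j/m}=\saw{mz},\qquad \sum_{j\bmod m}\ct(z+j/m)=m\ct(mz),
\]
which hold for all real $z$. Taking $m=e/g$, to which $a$ is coprime, the sums of $\saw{r_1x}$ and $\ct(r_1x)$ over $r_1$ are $\saw{r_0a/g}$ and $(e/g)\ct(r_0a/g)$. The sums over $r_2$ are analogous. Summing over $r_0$ with \eqref{eq:ded} gives $\sigma$ and $(ef/g^2)\cdot4g\sigma=4c\sigma$ respectively.
\end{proof}

\section{The Closed Formulas}\label{sec:closed}

\subsection{Presenting the Formulas}

For a subset $J\subseteq I$ and a divisor $c$ of $w$, define
\begin{gather*}
d_J=\gcd(w,\,w_i:i\in J),\qquad \rho_J=\frac{d_J}{w}\prod_{i\in J}\frac1{q_i},\\
\sigma_{ij}(c)=\sigma\Big(\frac{w_i}{c},\frac{w_j}{c}\Big),\qquad
D(c)=\sum_{i,j\in I}\gcd(c,w_i,w_j)\,\sigma_{ij}(c).
\end{gather*}
In particular $d_\emptyset=w$ and $\rho_\emptyset=1$. To each $S\subseteq I$ attach the four numbers
\begin{gather}
\nu_S=\sum_{J\supseteq S}(-1)^{|J\setminus S|}d_J,\qquad
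a_S=\sum_{J\supseteq S}(-1)^{|J\setminus S|}D(d_J),\qquad
\mu_S=\sum_{J\subseteq S}(-1)^{|S\setminus J|}\rho_J,\label{eq:nam}\\
\begin{split}
b_S=\sum_{J\subseteq S}(-1)^{|S\setminus J|}\rho_J\bigg[&\sum_{i\in J}\frac{1-4q_i^2}{12}
+\sum_{i\in S\setminus J}\Big(\frac{1-2q_i}{4}-2q_i\,\sigma_{ii}(d_J)\Big)\\
&-2\sum_{\substack{i,j\in S\setminus J\\ i<j}}\sigma_{ij}(d_J)\bigg].
\end{split}\label{eq:b}
\end{gather}
The expression $\mu_S$ is that of Milnor and Orlik \cite{MO}. Finally, for $\epsilon\in\{0,1\}$, put
\begin{equation}\label{eq:ZABC}
(Z_\epsilon,\,A_\epsilon,\,B_\epsilon,\,C_\epsilon)=\sum_{|S|\equiv\epsilon\ (\mathrm{mod}\ 2)}(\nu_S\mu_S,\ a_S\mu_S,\ \nu_Sb_S,\ a_Sb_S).
\end{equation}
These numbers are moments of the diamond about its two axes of symmetry.

\begin{theorem}\label{thm:mom}
Write $\alpha=(p+q-n)/2$ and $\beta=(q-p)/2$. For every transverse weight system, in every dimension,
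\begin{equation}\label{eq:mom}
\sum_{p+q\equiv\epsilon\ (\mathrm{mod}\ 2)}h^{p,q}\,\big(1,\ \alpha^2,\ \beta^2,\ \alpha^2\beta^2\big)=(Z_\epsilon,\,A_\epsilon,\,B_\epsilon,\,C_\epsilon).
\end{equation}
The right-hand side can be evaluated with at most $\binom N2 2^{N-2}$ Dedekind sums, and a total of $O(N^22^N\log w+N^23^N)$ arithmetic operations.
\end{theorem}

\subsection{Derivation}

\paragraph{Separating the Two Directions}\mbox{}\\
By \eqref{eq:vafa}, a pair $(l,k)$ with fixed set $S$ contributes at a position where $p+q\equiv|S|$ modulo 2, and where
\[
\alpha=\age(l)-\frac{N-|S|}{2}=\sum_{i\in I}\saw{lq_i}=:\alpha(l),\qquad \beta=k-\frac{|S|}2 .
\]
For given $S$, the first coordinate depends only on $l$ and the second only on $k$, so each moment factorises. It is therefore enough to prove that
\begin{equation}\label{eq:claim1}
\#\{l:F(l)=S\}=\nu_S,\qquad \sum_{l:\,F(l)=S}\alpha(l)^2=a_S
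\end{equation}
for every subset $S$, and that
\begin{equation}\label{eq:claim2}
\sum_km_{S,k}=\mu_S,\qquad \sum_k\Big(k-\frac{|S|}2\Big)^2m_{S,k}=b_S
\end{equation}
for every fixed set $S$. Subsets which are not fixed sets drop out of \eqref{eq:ZABC}, since \eqref{eq:claim1} gives $\nu_S=a_S=0$ for them.

\paragraph{The Sum over Sectors}\mbox{}\\
The set $G_J=\{l:J\subseteq F(l)\}$ consists of the multiples $l=rw/d_J$ with $r$ modulo $d_J$. For these, $lq_i=rw_i/d_J$. Expanding the square and applying Lemma \ref{lem:ded} gives
\[
|G_J|=d_J,\qquad\sum_{l\in G_J}\alpha(l)^2=D(d_J).
\]
Here we used that the denominators $e,f$ of $w_i/c$ and $w_j/c$ satisfy $c/\lcm(e,f)=\gcd(c,w_i,w_j)$. Inclusion-exclusion over $J\supseteq S$ now gives \eqref{eq:claim1}.

\paragraph{The Projection onto Integer Powers}\mbox{}\\
The projection in \eqref{eq:PS} is the average over the substitutions $t^{1/w}\mapsto e^{2\pi\mathrm{i}r/w}t^{1/w}$. With $t=e^x$ this reads
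\begin{equation}\label{eq:V}
V_S(x):=\sum_km_{S,k}\,e^{(k-|S|/2)x}=\frac1w\sum_{r\bmod w}\ \prod_{i\in S}\phi_i(r,x),
\end{equation}
where
\[
\phi_i(r,x)=e^{-x/2}\,\frac{e^{q_ix+2\pi\mathrm{i}rq_i}-e^x}{1-e^{q_ix+2\pi\mathrm{i}rq_i}}
=-\cosh\frac x2+\sinh\frac x2\,\coth\Big(\frac{q_ix}2+\pi\mathrm{i}rq_i\Big).
\]
The sums in \eqref{eq:claim2} are $V_S(0)$ and $V_S''(0)$. Put $\gamma_i=\ct(rq_i)$, and
\[
f_i=\frac1{q_i}\Big(1+\frac{1-4q_i^2}{24}\,x^2\Big),\qquad
g_i=1+\frac{\mathrm{i}\gamma_i}2\,x+\Big(\frac{1-2q_i}8-\frac{q_i\gamma_i^2}4\Big)x^2 .
\]
If $i\notin F(r)$, the hyperbolic cotangent equals $-\mathrm{i}\gamma_i+\frac12(1+\gamma_i^2)q_ix+O(x^2)$, and so $\phi_i=-g_i+O(x^3)$. If $i\in F(r)$, then $\gamma_i=0$ and
\[
\phi_i=-1-\frac{x^2}8+\frac1{q_i}\Big(1+\frac{1+2q_i^2}{24}\,x^2\Big)+O(x^3)=f_i-g_i+O(x^3).
\]
Now expand the product in \eqref{eq:V}, letting $J$ be the set of factors from which $f_i$ is chosen. Such a term occurs precisely when $r\in G_J$, so
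\[
V_S(x)=\sum_{J\subseteq S}\frac{(-1)^{|S\setminus J|}}{w}\sum_{r\in G_J}\ \prod_{i\in J}f_i\prod_{i\in S\setminus J}g_i+O(x^3).
\]
Setting $x=0$ gives $\mu_S$. The second derivative of the inner product at $x=0$ is $\prod_{i\in J}q_i^{-1}$ times
\[
\sum_{i\in J}\frac{1-4q_i^2}{12}+\sum_{i\in S\setminus J}\Big(\frac{1-2q_i}4-\frac{q_i\gamma_i^2}2\Big)-\frac12\sum_{\substack{i,j\in S\setminus J\\i<j}}\gamma_i\gamma_j .
\]
By Lemma \ref{lem:ded}, $\sum_{r\in G_J}\gamma_i\gamma_j=4d_J\,\sigma_{ij}(d_J)$, including when $i=j$. Substituting this gives $V_S''(0)=b_S$. This proves \eqref{eq:claim2}, and hence \eqref{eq:mom}.

\paragraph{The Cost}\mbox{}\\
The number $\sigma_{ij}(d_J)$ vanishes if $i$ or $j$ lies in $J$, and for $i=j$ it is given by the first formula of \eqref{eq:rec}. There remain $\binom N22^{N-2}$ choices of $i<j$ and $J$. Each takes $O(\log w)$ operations, including the gcds and the modular inverse. The most expensive remaining step is \eqref{eq:b}, with $O(N^2)$ terms for each of the $3^N$ pairs $J\subseteq S$. This completes the proof of Theorem \ref{thm:mom}. \qed

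\subsection{Application to Calabi-Yau Four-folds}

For three-folds, \eqref{eq:mom} returns the classical gcd expressions $h^{1,1}=\frac12Z_0-1$ and $h^{1,2}=\frac12Z_1-1$. For four-folds, using \eqref{eq:sym}, it reads
\[
Z_0=4+2h^{1,1}+2h^{1,3}+h^{2,2},\quad A_0=8+2h^{1,1},\quad B_0=8+2h^{1,3},\quad Z_1=4h^{1,2}.
\]
Solving these gives the complete diamond from at most 240 Dedekind sums.

\begin{theorem}\label{thm:four}
For every transverse system of 6 weights,
\[
h^{1,1}=\frac{A_0}2-4,\qquad h^{1,2}=\frac{Z_1}4,\qquad h^{1,3}=\frac{B_0}2-4,\qquad h^{2,2}=Z_0-A_0-B_0+12 .
\]
\end{theorem}

In hand calculations $B_0$ can be avoided. The relation $h^{2,2}=44+4h^{1,1}-2h^{1,2}+4h^{1,3}$ of \cite{SVW} holds for orbifold Hodge numbers by the variance formula of \cite{ET}, and it gives
\begin{equation}\label{eq:short}
Z_0=48+6(h^{1,1}+h^{1,3})-2h^{1,2}.
\end{equation}

As an example, take the benchmark of \cite{HS},
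\[
(w_1,\dots,w_6)=(45,\,74,\,2460,\,12792,\,17876,\,33173),\qquad w=66420 .
\]
Its exact diamond is reported there to have taken about 40 hours, and its truncation 49 seconds. The gcds of the weights with $w$ are $45,2,2460,492,164,1$. The fixed sets of odd size are $\{1\}$, $\{3\}$, $\{1,3,4\}$ and $\{3,4,5\}$. All four have $\mu_S=0$, so $h^{1,2}=0$. The values of $D$ which are needed, and the fixed sets of even size, are listed in Table \ref{tab:four}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|r|l|r|}
\hline
$c$ & $\sum_{i<j}\gcd(c,w_i,w_j)\,\sigma_{ij}(c)$ & $D(c)$\\ \hline
66420 & $s(37,738)+s(701,1476)+s(10,27)+s(17,135)-s(8,405)$ & \\
 & $\quad+13s(1,9)-328s(1,27)-164s(1,135)-s(1,33210)$ & $43975/2$\\
2460 & $s(15,164)-s(15,82)-s(2,15)-164s(1,5)-s(1,1230)$ & $606$\\
492 & $s(3,164)-s(3,82)+s(1,3)-s(1,246)$ & $95$\\
164 & $s(1,164)-2s(1,82)$ & $81/2$\\
45 & $s(19,45)+s(13,45)-s(2,45)+s(2,15)-s(4,15)-s(1,15)$ & $10$\\
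15 & $s(4,15)-2s(2,15)$ & $5/2$\\
3 & $3s(1,3)$ & $1/2$\\ \hline
\end{tabular}

\medskip
\begin{tabular}{|c|r|r|r|l|}
\hline
$S$ & $d_S$ & $\nu_S$ & $\mu_S$ & $a_S$\\ \hline
$\emptyset$ & 66420 & 63930 & 1 & $D(66420)-D(2460)-D(45)+D(15)=21374$\\
$\{3,4\}$ & 492 & 326 & 1 & $D(492)-D(164)-D(3)=54$\\
$\{1,3\}$ & 15 & 12 & 8 & $D(15)-D(3)=2$\\
$\{2,3,4,5\}$ & 2 & 1 & 8 & $0$\\
$I$ & 1 & 1 & 5912 & $0$\\ \hline
\end{tabular}
\caption{Dedekind sums and fixed-set data for the four-fold of degree 66420.}\label{tab:four}
\end{table}

The table gives $A_0=21374+54+16=21444$ and $Z_0=70272$. Theorem \ref{thm:four} and \eqref{eq:short} then yield
\[
(h^{1,1},h^{1,2},h^{1,3},h^{2,2})=(10718,\ 0,\ 986,\ 46860),
\]
in agreement with \cite{HS}. The row $S=\emptyset$ alone gives $21374/2-4=10683$, which is the truncated value reported there.

\section{Higher Weight Systems}\label{sec:higher}

\subsection{Calabi-Yau Five-folds}

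A five-fold has three unknown Hodge numbers of each parity, and \eqref{eq:mom} supplies three equations for each:
\begin{align*}
Z_0&=2+2h^{1,1}+2h^{2,2}+4h^{1,3}, & 4A_0&=50+18h^{1,1}+2h^{2,2}+4h^{1,3}, & B_0&=4h^{1,3},\\
Z_1&=2+2h^{1,4}+2h^{2,3}+4h^{1,2}, & 4B_1&=50+18h^{1,4}+2h^{2,3}+4h^{1,2}, & A_1&=4h^{1,2}.
\end{align*}
Their solution is the complete diamond, from at most 672 Dedekind sums.

\begin{theorem}\label{thm:five}
For every transverse system of 7 weights,
\begin{align*}
h^{1,1}&=\frac{4A_0-Z_0}{16}-3, & h^{1,3}&=\frac{B_0}4, & h^{2,2}&=\frac{Z_0}2-1-h^{1,1}-2h^{1,3},\\
h^{1,4}&=\frac{4B_1-Z_1}{16}-3, & h^{1,2}&=\frac{A_1}4, & h^{2,3}&=\frac{Z_1}2-1-h^{1,4}-2h^{1,2}.
\end{align*}
\end{theorem}

For $(25,25,25,25,28,32,40)$, the fixed sets with $\mu_S\neq0$ are shown in Table \ref{tab:five}. They give $(Z_0,A_0,B_0)=(6164,1673,1400)$ and $(Z_1,A_1,B_1)=(1508,4,1129)$. Hence
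\[
(h^{1,1},h^{1,2},h^{1,3},h^{1,4},h^{2,2},h^{2,3})=(30,\ 1,\ 350,\ 185,\ 2351,\ 566),
\]
which matches the entry of \cite{HS} after the mirror relabelling.

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccccc|}
\hline
$S$ & $\emptyset$ & $\{6,7\}$ & $\{1,2,3,4\}$ & $\{5,6,7\}$ & $I$\\ \hline
$\nu_S$ & 140 & 4 & 20 & 3 & 1\\
$a_S$ & 163 & 5 & 5 & 2 & 0\\
$\mu_S$ & 1 & 1 & 301 & 2 & 1502\\
$b_S$ & 0 & 0 & 70 & $1/2$ & $2255/2$\\ \hline
\end{tabular}
\caption{Fixed-set data for the five-fold of degree 200.}\label{tab:five}
\end{table}

\subsection{Calabi-Yau Six-folds}

For six-folds the truncation sets $h^{1,2}$, $h^{1,3}$, $h^{1,4}$ and $h^{2,3}$ identically to zero. Here \eqref{eq:mom} gives $C_0=4h^{1,3}$ and
\[
Z_1=4(h^{1,2}+h^{1,4}+h^{2,3}),\quad A_1=9h^{1,2}+h^{1,4}+h^{2,3},\quad B_1=h^{1,2}+9h^{1,4}+h^{2,3}.
\]
All four numbers therefore have closed formulas:
\begin{equation}\label{eq:six}
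h^{1,2}=\frac{4A_1-Z_1}{32},\quad h^{1,3}=\frac{C_0}4,\quad h^{1,4}=\frac{4B_1-Z_1}{32},\quad h^{2,3}=\frac{Z_1}4-h^{1,2}-h^{1,4}.
\end{equation}
The remaining moments are
\begin{gather*}
A_0=18+8h^{1,1}+2h^{2,2}+4h^{1,3},\qquad B_0=18+8h^{1,5}+2h^{2,4}+4h^{1,3},\\
Z_0=4+2(h^{1,1}+h^{2,2}+h^{1,5}+h^{2,4})+4h^{1,3}+h^{3,3}.
\end{gather*}
They determine the rest of the diamond from $h^{1,1}$ and $h^{1,5}$. We have no closed formula for these two numbers, which are instead computed by the method of \S\ref{sec:any}.

The terms recovered by \eqref{eq:six} can dominate. The system $(7,7,7,14,14,25,41,74)$ tabulated in \cite{HS} has one fixed set besides $\emptyset$ and $I$, namely $S=\{1,\dots,5\}$. For it, $(\nu_S,a_S,\mu_S,b_S)=(6,\frac32,101712,38012)$, and so
\[
h^{1,2}=h^{1,3}=0,\qquad h^{1,4}=9438,\qquad h^{2,3}=143130 .
\]
The truncation misses all $Z_1=610272$ odd classes, while the entries of the truncated diamond in \cite{HS} sum to $447720$. The difference $447720-610272=-162552$ is the Euler number listed there.

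\subsection{Arbitrary Dimension}\label{sec:any}

In general dimension we use Barvinok's theorem \cite{Bar,BP} in the following form. If a rational polytope in $\mathbb{R}^m$ is given by inequalities of total bit length $L$, then its integer points can be counted in $L^{O(m\log m)}$ bit operations.

\begin{theorem}\label{thm:alg}
The exact Hodge diamond of any transverse weight system can be computed in $(n\log w)^{O(n\log n)}$ bit operations, with an absolute implied constant. This is at most $2^{O(n^2\log n)}$.
\end{theorem}

\begin{proof}
By \eqref{eq:vafa}, it suffices to know the coefficients $m_{S,k}$ and the number of sectors with each fixed set $S$ and age $j$. The latter is the number of integer points $(l,y_1,\dots,y_N)$ of the polytope
\begin{gather*}
0\le l\le w-1,\qquad l-\sum_iy_i=j,\\
lw_i-wy_i=0\quad(i\in S),\qquad 1\le lw_i-wy_i\le w-1\quad(i\notin S).
\end{gather*}
Indeed, the second line says that $y_i=\lfloor lq_i\rfloor$ and $F(l)=S$, and then $\age(l)=l-\sum_i y_i$.

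Next let $p_S(d)$ be the number of integer points of the simplex $\{x\in\mathbb{R}^S_{\ge0}:\sum_i w_ix_i=d\}$. Expanding the numerator of \eqref{eq:PS}, as is done for $S=I$ in \cite{HSS}, gives
\[
m_{S,k}=\sum_{J\subseteq S}(-1)^{|J|}\,p_S\Big((k-|J|)\,w-\sum_{i\in S\setminus J}w_i\Big).
\]
Altogether there are $O(N3^N)$ polytopes, each in dimension at most $N+1$ and of bit length $O(N^2\log w)$. Barvinok's theorem gives the first bound.

For the second, consider the simplex spanned by the standard basis vectors, in the lattice $\Z^N+\Z(q_1,\dots,q_N)$. It has dimension $n+1$ and normalised volume $w$. Its interior lattice points correspond to the sectors with $F(l)=\emptyset$ and age 1, and by \eqref{eq:vafa} there are $h^{0,0}=1$ of these. By \cite{AKN}, a lattice simplex of dimension $m\ge3$ with exactly one interior lattice point has normalised volume at most $2(\tau_m-1)^2$. Here $\tau_1=2$, $\tau_{i+1}=\tau_i^2-\tau_i+1$ is Sylvester's sequence. Since $\tau_m\le2^{2^{m-1}}$, we get $\log w=O(2^n)$.
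\end{proof}

For comparison, take the Fermat hypersurface with exponents $\tau_1,\dots,\tau_{n+1},\tau_{n+2}-1$, studied in \cite{ETW}. Its degree is the product of the pairwise coprime numbers $\tau_1,\dots,\tau_{n+1}$. The truncated sum therefore retains $\prod_{i\le n+1}(\tau_i-1)\ge2^{2^{n-1}}$ twisted sectors.

Theorem \ref{thm:alg} is an asymptotic statement, and for small $w$ a direct evaluation is preferable. Sectors of the same order $e$ share one polynomial $P_S$, which takes $O(N^2w/e)$ additions to expand as a series in $t^{e/w}$. Summing over $e\mid w$, the exact formula costs $O(N^2w\log\log w)$ arithmetic operations.

\section{The Limits of Approximation}\label{sec:limits}

\subsection{Tightness of the Truncation}

The truncation is not tight within any constant factor, even for $h^{1,1}$. Take the weights $(1,1,n,n,n+1,\dots,n+1)$, with $n-2$ copies of $n+1$. Each divides $w=n(n+1)$, so the system is transverse. Write $l=a+nb$ with $0\le a<n$ and $0\le b\le n$. Then
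\[
\age(l)=\frac{2(a+nb)}{n(n+1)}+2\Big\{\frac{a-b}{n+1}\Big\}+\frac{(n-2)a}{n}=
\begin{cases}a,&b\le a,\\ a+2,&b>a,\end{cases}
\]
and $F(l)=\emptyset$ exactly when $a\neq0$ and $b\neq a$.

By \eqref{eq:vafa}, $h^{1,1}$ receives contributions from sectors of age 2 with $S=\emptyset$, and from sectors of age 1 with $|S|=2$. Those of the first kind are $(a,b)=(2,0)$ and $(2,1)$. The only one of the second kind is $(1,1)$, which fixes the two coordinates of weight $n$ and has $m_{S,1}=n$. Therefore
\[
h_A^{1,1}=2,\qquad h^{1,1}=n+2 .
\]

\subsection{Hardness}

We now show that no other fast approximation can be tight in all dimensions. Weights are written in binary, and a weight system is called \emph{Fermat} if every weight divides $w$. Such a system is transverse, with polynomial $\sum_i x_i^{w/w_i}$.

\begin{theorem}\label{thm:hard}
Let $\Phi$ be a 3-CNF formula whose numbers of variables and clauses sum to $\lambda$. In polynomial time one can construct a Fermat weight system with $n=\Theta(\lambda)$ and $\log w=O(\lambda^2)$, for which $h^{1,n-2}$ equals the number of satisfying assignments of $\Phi$.
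\end{theorem}

The difficulty is to meet the Calabi-Yau and Fermat conditions while adding only $O(\lambda)$ auxiliary weights. For this we use an algorithmic variant, with repetitions allowed, of Vose's construction of integers with closely spaced divisors \cite{Vose}.

\begin{lemma}\label{lem:div}
Let $k\ge1$ and $M=2^{2k^2}\prod_{i=1}^k(2^i+1)$. Every integer $0\le x\le M$ is a sum of at most $11k$ divisors of $M$, which can be found in time polynomial in $k$.
\end{lemma}

\begin{proof}
First let $0\le j\le k$, and let $y$ be rational with $2^{j^2}\le y<2^{2k^2+1}$. We find a divisor $d$ of $M$ with
\begin{equation}\label{eq:briggs}
d\le y<(1+2^{-j})\,d,
\end{equation}
using the classical shift-and-add method for logarithms. Start from $d=2^{\lfloor\log_2y\rfloor}$. For $i=1,\dots,j$, multiply $d$ by $1+2^{-i}$ whenever the result is at most $y$. Since $1+2^{1-i}<(1+2^{-i})^2$, induction gives $y/d<1+2^{-i}$ after step $i$. The final $d$ is an integer dividing $M$, because $1+\dots+j\le j^2\le\lfloor\log_2y\rfloor\le2k^2$.

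Now let $1\le x\le M$, and take the largest $j\le k$ with $2^{j^2}\le\min(x,M/x)$. If $x<2^{2k^2+1}$, apply \eqref{eq:briggs} to $y=x$. Otherwise apply it to $y=(1+2^{-j})M/x$, which is in range since $M\le2^{4k^2}$, and replace $d$ by $M/d$. In both cases $d\le x\le(1+2^{-j})d$, so
\[
0\le x-d\le \frac{x}{2^j+1}.
\]
Replace $x$ by $x-d$ and repeat until $x=0$. Each step lowers $\log_2x$ by at least $\max(j,1)$. A given $j<k$ occurs only when $\log_2x$ lies in one of two intervals of length $2j+1$, so it occurs at most 8 times. The value $j=k$ occurs on an interval of length at most $2k^2$, so at most $2k+1$ times. The total is at most $10k+1\le 11k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
\emph{Step 1: a linear equation.} Form a ground set with one element for each variable, each clause, and each occurrence of a literal in $\Phi$. Label its elements $0,\dots,R-1$. Define a family of subsets $E_1,\dots,E_m$ as follows.
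\begin{itemize}
\item For each variable and truth value, take the variable together with those of its occurrences which that value makes false.
\item For each clause and each non-empty set of occurrences in it, take the clause together with that set.
\end{itemize}
An exact cover chooses one value for each variable. It must then choose, for each clause, the set of its true occurrences, which has to be non-empty. So exact covers correspond bijectively to satisfying assignments. Both $R$ and $m$ are $\Theta(\lambda)$.

Put $\kappa=R\,2^R$, $u_i=\sum_{j\in E_i}(\kappa+2^j)$ and $T=R\kappa+2^R-1$, and consider
\begin{equation}\label{eq:knap}
u_1x_1+\dots+u_mx_m=T,\qquad x_i\in\Z_{\ge0}.
\end{equation}
A solution writes $T$ as a sum of terms $\kappa+2^j$. More than $R$ terms would exceed $T$, and fewer than $R$ would not reach $R\kappa$. So there are exactly $R$ terms, and their powers of two sum to $2^R-1$. These powers are distinct, since merging two equal ones would write $2^R-1$ with fewer than $R$ powers of two. Hence the solutions of \eqref{eq:knap} are precisely the exact covers.

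\emph{Step 2: the weights.} Put $Q=T+1$ and $U=(3T-2)\prod_iu_i$. Take the least $k$ with $2^{2k^2}\ge U(Q+1)$, and let $M$ be as in Lemma \ref{lem:div}. Since $\log U=O(\lambda^2)$, we have $k=O(\lambda)$. Set
\[
W=UQ(Q+1)M,\qquad Y=W-T-\sum_iu_i-2Q-2(Q+1).
\]
Both $T$ and $\sum_i u_i$ are at most $U$, while $W\ge U^2Q(Q+1)^2$. It follows that $Q^2\le Y<W$. Let $y_0$ be the least non-negative residue of $Y$ modulo $Q$. Then $Y-(Q+1)y_0$ is a non-negative multiple of $Q$, and division with remainder gives
\[
Y=(Q+1)\,y_0+Q\,y_1+UQ(Q+1)\,y_2,\qquad 0\le y_1<U(Q+1),\quad 0\le y_2<M .
\]
All of $y_0,y_1,y_2$ are at most $M$. Applying Lemma \ref{lem:div} to each writes $Y$ as a sum of at most $33k$ divisors of $W$, all larger than $T$. Let $z_1,\dots,z_r$ be these divisors together with $Q,Q,Q+1,Q+1$, and take the weights
\begin{equation}\label{eq:hardw}
(1,\ 1,\ 3T-2,\ 3u_1,\dots,3u_m,\ 3z_1,\dots,3z_r).
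\end{equation}
Their sum is $w=3W$, and each divides $3W$. So \eqref{eq:hardw} is a Fermat system with $n=m+r+1=\Theta(\lambda)$, $n>4$ and $\log w=O(\lambda^2)$.

\emph{Step 3: the Hodge number.} We compute $h^{n-2,1}=h^{1,n-2}$. By \eqref{eq:vafa}, a contribution with $q=1$ comes from one of three cases:
\begin{itemize}
\item age 2 with the coefficient $m_{S,0}$, where $S=\emptyset$ and $p=1$;
\item age 0 with the coefficient $m_{S,2}$, where $S=I$ and $p=n-1$;
\item age 1 with the coefficient $m_{S,1}$, where $p=|S|-1$.
\end{itemize}
Only the last can have $p=n-2$, and then the sector moves exactly three coordinates.

Let $e>1$ be the order of such a sector. It moves both coordinates of weight 1, so $e$ divides all but one of the other weights. The weights $3Q$ and $3(Q+1)$ each occur at least twice, so $e$ divides both, and $e=3$. The sectors of order 3 are $l=W$ and $l=2W$. They move exactly the first three coordinates, and have ages 1 and 2. Therefore $h^{n-2,1}=m_{S,1}$ with $S=I\setminus\{1,2,3\}$.

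In \eqref{eq:PS}, any term which uses a factor $-t$ has exponent greater than 1. So $m_{S,1}$ counts the non-negative integer solutions of $\sum_{i\in S}(x_i+1)w_i=w$, that is, of $\sum_{i\in S}x_iw_i=3T$. The weights $3z_j$ exceed $3T$ and cannot be used. What remains is \eqref{eq:knap}.
\end{proof}

Counting satisfying assignments is \#P-complete \cite{Val}. Computing $h^{1,n-2}$ is therefore \#P-hard, and deciding whether it is non-zero is NP-hard. An approximation within any multiplicative factor decides the latter question, so none runs in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

The exponential time hypothesis states that 3-SAT on $v$ variables needs time $2^{\delta v}$ for some $\delta>0$. By \cite{IPZ}, it also rules out time $2^{o(\lambda)}$. Under this hypothesis, no such approximation runs in time $2^{o(n)}(\log w)^{O(1)}$, even on systems with $\log w=O(n^2)$. On those same systems, Theorem \ref{thm:alg} finds the exact diamond in time $2^{O(n\log^2n)}$. Its exponent there is thus optimal up to a factor of $\log^2n$.

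\section{Summary \& Outlook}\label{sec:sum}

For transverse Calabi-Yau four-folds and five-folds, the Landau-Ginzburg sum has been evaluated in closed form. Theorems \ref{thm:four} and \ref{thm:five} give every Hodge number exactly, using a bounded number of Euclidean algorithms in place of the $w$ sectors of the truncation. In particular they apply to five-folds of large degree, whose Hodge numbers were expected in \cite{HS} to be out of practical reach. In arbitrary dimension, Theorem \ref{thm:alg} replaces a doubly exponential sum by an exact computation of cost $2^{O(n^2\log n)}$. Theorem \ref{thm:hard} shows that, under the exponential time hypothesis, exponential cost cannot be avoided by approximating.

Two questions remain. For six-folds, $h^{1,1}$ and $h^{1,5}$ are determined by fourth moments, which lead to higher Dedekind sums of the kind studied by Zagier \cite{Zag}. A simple recursion for these would be more practical than Barvinok's algorithm. Secondly, Theorem \ref{thm:four} makes the dependence of $h^{1,1}$ on the weights explicit, and may help to explain the slopes of the linear clusters observed in \cite{HS}.

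\end{document}
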